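# Analytic phase diagram of a spin-orbit-coupled Bose-Einstein condensate in a nearly resonant optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the mean-field phase diagram of a spin-1/2 spin-orbit-coupled Bose gas in a one-dimensional optical lattice whose wave vector is close to the separation of the two single-particle minima. No ansatz is made for the wave function. In the limit of weak Raman coupling and weak spin-dependent interaction, at any density and lattice depth, we prove that the Gross-Pitaevskii ground-state energy reduces to that of a chiral ferromagnet. We find the global minimum of the latter through a sharp isoperimetric inequality on the Bloch sphere. This gives in closed form the magnetic transition between the polarized and unpolarized Bloch wave phases, both boundaries of the mixed phase, and the point where the three lines meet. In this limit the mixed phase is a soliton lattice, which turns continuously into the unpolarized phase. For spin-independent interactions and a resonant lattice, we also establish the exact critical lattice strength throughout the double-minimum regime.

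## I. Introduction

Bose-Einstein condensates (BECs) with Raman-induced spin-orbit coupling [1] display a striped, a plane-wave, and a single-minimum phase [2] (see the reviews [3]). An optical lattice couples to the density fringes of the striped phase and therefore changes the balance between them. Chen and Liang [4] and Martone, Ozawa, Qu, and Stringari [5] studied this problem by numerically minimizing the energy of a superposition of two Bloch waves. They found a mixed phase, a polarized Bloch wave phase, and an unpolarized one. Reference [5] showed that the lattice strength needed to demagnetize the gas is very small when the lattice wave vector is close to the roton momentum. It left open the boundary between the mixed and unpolarized phases in that case, because their energies are too close.

Martone [6] later included higher Bloch components. Far from resonance, he found numerically a tricritical point and a first-order transition between the mixed and unpolarized phases. The resonant configuration has been realized experimentally and analyzed with two-mode models and simulations [7]. On the analytic side, Luo *et al.* [8] extended the solutions of Ref. [9] to obtain exact stationary Bloch waves for spin-independent interactions, and tested their local stability numerically. The striped phase without a lattice has been treated perturbatively [10]. To our knowledge, none of the phase boundaries in the lattice has been derived by minimizing over all wave functions.

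In this paper we carry out that minimization near resonance. The problem reduces to a chiral magnet in a transverse field, with an anisotropy of either sign along the chiral axis. If the spin is assumed to lie in a plane, one recovers the classical soliton lattice and its commensurate-incommensurate transition [11]. That transition has also been proposed for coupled condensates [12], and related commensurability effects occur in the spin-orbit-coupled Bose-Hubbard model [13]. Planarity cannot be assumed here, since the magnetic transition consists precisely in the spin leaving the plane. In related magnets, nonplanar textures are known to change the order of the transition [14]. The exact solution of Ref. [15] does not apply either, because it requires a potential depending on a single spin component. We control all textures by constructing a calibration, that is, a total derivative that bounds the energy density from below. The method is classical and has recently been applied to skyrmions [16]. The calibration given here is, to our knowledge, new.

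The paper is organized as follows. Section II introduces the model and treats the resonant lattice with spin-independent interactions. Section III contains the reduction to the spin model, its solution, and the phase diagram. We conclude in Sec. IV. The Appendices complete the proofs.

## II. Spin-orbit-coupled condensates in an optical lattice

### A. Energy functional

We use the model of Ref. [5] at zero Raman detuning and with equal intraspecies interactions. Setting $\hbar=1$,

$$
h_0=\frac{(p_x-k_0\sigma_z)^2+p_\perp^2}{2m}+\frac{\Omega}{2}\sigma_x,\qquad V=sE_{\rm latt}\sin^2\frac{qx}{2},
\tag{1}
$$

with $E_r=k_0^2/2m$ and $E_{\rm latt}=q^2/8m$. The Gross-Pitaevskii energy is

$$
E[\Psi]=\int d\mathbf r\,\big[\Psi^\dagger(h_0+V)\Psi+g_1n^2+g_2s_z^2\big],
\tag{2}
$$

where $n=\Psi^\dagger\Psi$, $s_z=\Psi^\dagger\sigma_z\Psi$, and $g_1>0$. The $N$ atoms occupy a three-dimensional periodic box whose length $L$ along $x$ is a multiple of $4\pi/q$. Brackets $\langle\cdot\rangle$ denote spatial averages, and $\bar n=\langle n\rangle$. By a ground state we always mean a global minimizer of Eq. (2) at fixed $N$.

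### B. Resonant lattice: Exact critical strength

For $0<\Omega<4E_r$ the lowest eigenvalue $\varepsilon_0$ of $h_0$ belongs to the two states $e^{\pm ik_1x}\chi_\pm$, where $k_1=k_0\sqrt{1-(\Omega/4E_r)^2}$. The unit spinors $\chi_\pm$ have polarization $\pm k_1/k_0$ and overlap $\chi_+^\dagger\chi_-=\Omega/4E_r$.

Let $q=2k_1$ and $g_2=0$. Completing the square gives

$$
E={\rm const}+\int d\mathbf r\,\Psi^\dagger(h_0-\varepsilon_0)\Psi
+g_1\int d\mathbf r\Big(n-\bar n-\frac{sE_{\rm latt}}{4g_1}\cos qx\Big)^2 .
\tag{3}
$$

Both integrals are nonnegative. The first vanishes only for $\Psi=\sqrt{\bar n}\sum_\pm C_\pm e^{\pm ik_1x}\chi_\pm$, with $|C_+|^2+|C_-|^2=1$. The second then vanishes if and only if $2C_+C_-^*=s/s_{\rm cr}$, where

$$
s_{\rm cr}=\frac{g_1\bar n\,\Omega}{E_r^2-\Omega^2/16}.
\tag{4}
$$

For $0<s<s_{\rm cr}$ there are therefore exactly two ground states, up to a global phase. Their polarizations are

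$$
\frac{\langle s_z\rangle}{\bar n}=\pm\frac{k_1}{k_0}\sqrt{1-\frac{s^2}{s_{\rm cr}^2}} .
\tag{5}
$$

These wave functions and their polarization appear among the stationary solutions of Ref. [8]. Equation (3) shows that at resonance they are the global minimizers. In Appendix C we prove that, for $s$ in an interval above $s_{\rm cr}$, the ground state is a unique unpolarized Bloch wave at the zone edge. Equation (4) is thus the exact location of the magnetic transition, at any density and for any $0<\Omega<4E_r$.

## III. Phase transitions close to resonance

### A. Reduction to a spin model

We now allow $g_2\neq0$ and a mismatch of the wave vectors. We measure lengths in units of $1/q$ and energies in units of $4E_{\rm latt}$, and define

$$
\Delta=1-\frac{2k_0}{q},\quad d=\frac{\Omega}{8E_{\rm latt}},\quad G=\frac{g_1\bar n}{4E_{\rm latt}},\quad G_2=\frac{g_2\bar n}{4E_{\rm latt}},\quad \eta=1+4G .
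$$

The lattice will enter through the density profile $\nu(x)=f_0^2(x)$ of a spinless condensate. Here $f_0>0$ minimizes $\langle f_0'^2+\tfrac s8(1-\cos x)f_0^2+Gf_0^4\rangle$ with $\langle f_0^2\rangle=1$, and we call the minimum $e_{\rm sc}$. This functional is strictly convex in $\nu$, so $\nu$ is unique, even, and $2\pi$ periodic. We need three of its moments:

$$
\nu_1=\langle\nu\cos x\rangle\ge0,\qquad \nu_2=\langle\nu^2\rangle,\qquad f_s=\langle1/\nu\rangle^{-1}.
$$

The last is Leggett's superfluid fraction [17]. For small $s$ one has $\nu=1+(s/4\eta)\cos x+O(s^2)$, so that $\nu_1\simeq s/8\eta$ and $\nu_2\simeq f_s\simeq1$.

Let $\Phi=\sigma_ze^{-ix\sigma_z/2}\Psi/\sqrt{\bar n}$. We introduce an amplitude $f$ and a unit vector $\mathbf S$ by $|\Phi|=\sqrt\nu\,f$ and $\mathbf S=\Phi^\dagger\boldsymbol\sigma\Phi/|\Phi|^2$. The kinetic energy density along $x$ is

$$
|(\partial_x+i\Delta\sigma_z/2)\Phi|^2=(|\Phi|')^2+\tfrac14|\Phi|^2|D\mathbf S|^2+I^2/|\Phi|^2 ,
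$$

where $D\mathbf S=\mathbf S'-\Delta\,\mathbf e_z\times\mathbf S$ and $I={\rm Im}\,\Phi^\dagger(\partial_x+i\Delta\sigma_z/2)\Phi$ is the current. We drop the current term and the transverse kinetic energy, and integrate by parts using the equation for $f_0$, as in Ref. [18]. This gives $E/(4NE_{\rm latt})\ge e_{\rm sc}+\langle\mathcal E\rangle$, with

$$
\mathcal E=\nu f'^2+G\nu^2(f^2-1)^2+\nu f^2\big(\tfrac14|D\mathbf S|^2+W\big)+G_2\nu^2f^4S_z^2
\tag{6}
$$

and $W=-d\,(S_x\cos x+S_y\sin x)$. Equality holds if $\Phi$ depends on $x$ only and $I=0$.

The small parameter $\lambda$ is defined by

$$
\lambda^2=\Delta^2+d^2+sd+|G_2| .
\tag{7}
$$

Neither $G$ nor $s$ needs to be small. In Appendix B we prove the following result. *Let $L\to\infty$ and then $\lambda\to0$, with $s$ bounded and $G$ in a compact subset of $(0,\infty)$. Then, uniformly in the parameters, the ground-state energy is*

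$$
\frac{E_{\min}}{4NE_{\rm latt}}=e_{\rm sc}+G_2\nu_2-d^2+\frac{f_s}{4}\,e_*+o(\lambda^2),
\tag{8}
$$

*where $e_*$ is the lowest mean value, over all curves $\mathbf S(x)$ on the unit sphere, of*

$$
\mathcal L=|\mathbf S'|^2-2\Delta J+A|w|^2-2hS_x .
\tag{9}
$$

Here $w=S_x+iS_y$, $J=S_xS_y'-S_yS_x'$, and

$$
A=\Delta^2+\frac{1}{f_s}\Big(\frac{8Gd^2}{\eta}-4G_2\nu_2\Big),\qquad h=\frac{2d\nu_1}{f_s}.
\tag{10}
$$

The mismatch $\Delta$ acts as a Dzyaloshinskii-Moriya coupling. The field $h$ locks the Raman fringes, whose position is the phase of $w$, to the lattice. For $s=0$ and $|w|=1$, Eq. (8) reproduces the energy of the striped phase in Eq. (20) of Ref. [10].

### B. Ground state of the spin model

For $0\le b\le1$ let

$$
c(b)=\int_0^{2\pi}\frac{d\varphi}{2\pi}\,|e^{i\varphi}-b|=\frac2\pi\big[2\mathsf E(b)-(1-b^2)\mathsf K(b)\big],
\tag{11}
$$

where $\mathsf K$ and $\mathsf E$ are the complete elliptic integrals of modulus $b$. One has $c(0)=1$ and $c(1)=4/\pi$. The ratio $c(b)/\sqrt b$ is the mean of $(b+b^{-1}-2\cos\varphi)^{1/2}$, so it decreases strictly with $b$.

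The key inequality is proved in Appendix A. *For every $b\in[0,1]$ there is a function $F_b$ on the sphere, with Lipschitz gradient, such that along any curve*

$$
\Big|\,c(b)\,J+\frac{d}{dx}F_b(\mathbf S)\Big|\le|w-b|\,|\mathbf S'| .
\tag{12}
$$

For a closed curve, this says that the length weighted by $|w-b|$ is at least $2c(b)$ times the area enclosed by the projection on the equatorial plane. The equator gives equality.

To apply it, choose $A_0\ge0$ and $b\in[0,1]$ with $A_0b=h$ and $|\Delta|\le c(b)\sqrt{A_0}$. Since $|\mathbf S'|^2+A_0|w-b|^2\ge2\sqrt{A_0}\,|w-b||\mathbf S'|$, Eq. (12) gives

$$
\mathcal L\ge-A_0b^2+(A-A_0)|w|^2+\frac{dF}{dx},\qquad F=\frac{2\Delta}{c(b)}F_b .
\tag{13}
$$

Because $c(b)/\sqrt b$ is decreasing, such a choice is possible for every $A_0\ge A_*$, where

$$
\begin{aligned}
&b_*=1,\quad A_*=h &&\text{if } h\ge\pi^2\Delta^2/16,\\
&\frac{b_*}{c(b_*)^2}=\frac{h}{\Delta^2},\quad A_*=\frac{\Delta^2}{c(b_*)^2} &&\text{if } h<\pi^2\Delta^2/16 .
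\end{aligned}
\tag{14}
$$

We take $A_0=\max(A,A_*)$ and use $|w|\le1$. The result is $\mathcal L\ge e_*+dF/dx$, with

$$
e_*=\begin{cases}-h^2/A, & A>A_*,\\[2pt] A-A_*(1+b_*^2), & A\le A_*.\end{cases}
\tag{15}
$$

The total derivative has zero mean. The next two subsections exhibit, in each case, a configuration $\mathbf S_0$ that attains this bound. Equation (15) is therefore the exact minimum.

The energy also fixes the order parameters of the true ground states. Since $E[\Psi]$ is affine in $G_2$, the value of $\langle s_z^2\rangle/\bar n^2$ in any ground state lies between the right and left difference quotients of the energy (8) with respect to $G_2$. We take steps $\pm t\lambda^2$, let $\lambda\to0$, and then let $t\to0$. The same argument applies to $\Delta$, with steps $\pm t\lambda$, because the dimensionless energy minus $\Delta^2/4$ is affine in $\Delta$ at fixed $\Phi$.

Suppose that $(\Delta/\lambda,A/\lambda^2,h/\lambda^2)$ stays away from the phase boundaries, so that $e_*$ is differentiable. Then every ground state of Eq. (2) satisfies

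$$
M^2\equiv\frac{\langle s_z^2\rangle}{\bar n^2\nu_2}=\langle S_{z}^2\rangle_0+o(1),\qquad
j\equiv\frac{\langle\Psi^\dagger(\sigma_zp_x-k_0)\Psi\rangle}{\bar nq}=\frac{f_s}{2}\big\langle\Delta|w|^2-J\big\rangle_0+o(\lambda),
\tag{16}
$$

where $\langle\cdot\rangle_0$ is evaluated on $\mathbf S_0$. The polarization $M$ and the spin current $j$ distinguish the three phases.

### C. Unmixed regime: Magnetic phase transition

For $A>A_*$ the bound is attained by the two constant vectors $\mathbf S_0=(b,0,\pm\sqrt{1-b^2})$ with $b=h/A$. They describe the polarized Bloch wave phase, in which

$$
M=\sqrt{1-h^2/A^2}.
\tag{17}
$$

For $A\le A_*$ and $b_*=1$ the bound is attained by $\mathbf S_0=\mathbf e_x$. This is the unpolarized Bloch wave phase, with $M=0$ and $j=f_s\Delta/2$. It occupies the region

$$
h\ge\max\big(A,\ \pi^2\Delta^2/16\big).
\tag{18}
$$

The second-order magnetic transition of Ref. [5] thus takes place at $h=A$, provided that $A>\pi^2\Delta^2/16$. Under this condition no modulated state preempts it. For smaller $A$ the polarized phase does not occur.

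### D. Mixed regime: Soliton lattice

In the remaining region one has $A\le A_*$ and $b_*<1$. Consider $\mathbf S_0=(\cos\varphi,\sin\varphi,0)$ with

$$
\varphi'={\rm sgn}(\Delta)\sqrt{A_*}\,|e^{i\varphi}-b_*| .
\tag{19}
$$

The integral of $\mathcal L-e_*$ over one turn is $4\pi[\sqrt{A_*}\,c(b_*)-|\Delta|]=0$, so the bound is attained. This configuration is the soliton lattice of Ref. [11], now shown to be optimal among all textures on the sphere. It has $M=0$, and its period and spin current are

$$
\ell=\frac{4c(b_*)\mathsf K(b_*)}{|\Delta|},\qquad j=\frac{f_s\Delta}{2}\Big[1-\frac{\pi}{2c(b_*)\mathsf K(b_*)}\Big].
\tag{20}
$$

In a weak lattice, the corresponding wave function of Appendix B has density

$$
\frac{n}{\bar n}\simeq1+\frac{s}{4\eta}\cos x+\frac{\Omega}{4\eta E_r}\cos[x-\varphi(x)] .
$$

For $b_*\to0$ the Raman fringes keep their natural wave vector $2k_0$. For $b_*\to1$ they are locked to the lattice over long stretches, separated by slips of one site.

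As $h\to\pi^2\Delta^2/16$ the period $\ell$ diverges logarithmically, and $j$ tends to its value in the unpolarized phase. The transition to that phase is therefore continuous. On the line $A=A_*$, instead, $M$ jumps from $0$ to $\sqrt{1-b_*^2}$, so the transition to the polarized phase is of first order.

### E. Phase diagram

The three boundaries are collected in the table. They meet at the tricritical point $A=h=\pi^2\Delta^2/16$, where the jump in $M$ vanishes.

| Transition | Location | Order |
|---|---|---|
| Polarized to unpolarized | $h=A>\pi^2\Delta^2/16$ | Second |
| Mixed to unpolarized | $h=\pi^2\Delta^2/16>A$ | Continuous |
| Mixed to polarized | $A=\Delta^2/c(b)^2,\ \ h=bA,\ \ 0\le b<1$ | First |

To the accuracy of Eq. (8), we may set $E_{\rm latt}=E_r$ and $\eta=1+g_1\bar n/E_r$ in Eq. (10). At any lattice depth one then has

$$
A=\Delta^2+\frac{\bar n}{f_sE_r}\Big(\frac{g_1\Omega^2}{32\eta E_r^2}-g_2\nu_2\Big),\qquad h=\frac{\nu_1\Omega}{4f_sE_r}.
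\tag{21}
$$

The interior of the mixed phase requires $A<A_*\le\Delta^2$, and hence $g_2>0$.

In a weak lattice the formulas become fully explicit. The magnetic transition and the boundary between the mixed and unpolarized phases lie, respectively, at

$$
s_{\rm cr}=\frac{g_1\bar n\,\Omega}{E_r^2}+\frac{32\eta E_r}{\Omega}\Big(\Delta^2-\frac{g_2\bar n}{E_r}\Big),\qquad
s_{\rm mix}=\frac{2\pi^2\eta E_r\Delta^2}{\Omega}.
\tag{22}
$$

The first-order line is parametrized by $b$ as

$$
\Omega^2=\frac{32\eta E_r^3}{g_1\bar n}\Big[\frac{g_2\bar n}{E_r}-\Big(1-\frac1{c(b)^2}\Big)\Delta^2\Big],\qquad
s=\frac{32\eta E_r\,b\,\Delta^2}{c(b)^2\,\Omega}.
\tag{23}
$$

For $\Delta=g_2=0$, Eq. (22) agrees with the small-$\Omega$ limit of Eq. (4). It also accounts for the trends found numerically in Ref. [5]: $s_{\rm cr}$ increases with $\Omega$ at resonance, and it has a minimum once $\Delta^2>g_2\bar n/E_r$.

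The line left open in Ref. [5] is $s_{\rm mix}$. For $q=2k_1$ the mismatch is $O(\lambda^2)$. At leading order the mixed phase then collapses onto the axis $s=0$, and the unpolarized phase takes its place.

The position of the tricritical point is governed by

$$
\Delta_c^2=\frac{g_2\bar n/E_r}{1-\pi^2/16}.
\tag{24}
$$

For $0<|\Delta|<\Delta_c$ it lies at a lattice depth of order $\lambda$, given by Eq. (23) with $b=1$. For $|\Delta|>\Delta_c$ it moves to a finite depth, fixed by $\nu_2/f_s=\Delta^2/\Delta_c^2$. This equation has a solution because $\nu_2/f_s$ equals $1$ at $s=0$ and diverges as the density concentrates in the wells.

For the $^{87}$Rb parameters of Ref. [5], $g_1\bar n=0.4E_r$ and $g_2/g_1=0.0012$, Eq. (24) gives $\Delta_c\simeq0.035$. At $|\Delta|=0.02$, Eq. (23) places the tricritical point at $\Omega\simeq0.19E_r$ and $s\simeq0.06$. Reference [6] noted that reaching this point in rubidium would require a very deep lattice. Near resonance a shallow one is predicted to suffice.

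### F. Range of validity

All our statements concern the Gross-Pitaevskii functional. The results of Sec. II B and the solution (15) of the spin model involve no approximation. The phase diagram of Sec. III E is exact in the limit $\lambda\to0$, in the sense of Eqs. (8) and (16).

At finite $\lambda$ we do not exclude effects below this resolution, such as narrow coexistence regions or a jump of size $o(\lambda)$ in $j$. Our continuous transition therefore does not contradict the first-order one reported in Ref. [6] at $|\Delta|=1/3$. It does show that any such jump in $j$ must vanish, relative to $\lambda$, as the limit is approached.

## IV. Conclusion

The lattice-assisted magnetic transition of a spin-orbit-coupled BEC can be located near resonance without variational assumptions. For spin-independent interactions and a resonant lattice, the critical strength is exactly Eq. (4). For small mismatch, Raman coupling, and spin-dependent interaction, the whole phase diagram is universal: the density and the lattice depth enter only through the parameters $A$ and $h$. A single sharp inequality yields all three transition lines and shows that no other spin texture has lower energy. The results predict a soliton lattice with diverging period and a tricritical point in a shallow lattice. Detuning the lattice wave vector by a few percent in the setups of Ref. [7] would give access to this regime, provided the cloud is longer than the soliton spacing.

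## Appendix A: Proof of the isoperimetric inequality

For $b=0$, Eq. (12) holds with $F_0=0$. Let $0<b\le1$ and set

$$
\beta=\sqrt{1-b^2},\quad \kappa=2[c(b)-1],\quad X=\cos\varphi-b,\quad \zeta=1-b\cos\varphi,\quad R=|e^{i\varphi}-b| .
$$

In this Appendix primes and averages refer to $\varphi$. For $b=1$ we exclude the point $w=1$, which is recovered by continuity. Direct calculation gives

$$
R^2=\zeta^2+b^2\sin^2\varphi=2\zeta-\beta^2,\qquad
\zeta^2=X^2+\beta^2\sin^2\varphi=\beta^2R^2+b^2X^2,\qquad bX=\beta^2-\zeta .
\tag{A1}
$$

In particular, $|X|\le\zeta\le R$ and $\beta R\le\zeta$.

### 1. Bounds on $\kappa$

Parseval's identity for $(1-be^{i\varphi})^{1/2}$ gives $c=\sum_{n\ge0}\binom{1/2}{n}^2b^{2n}$. Hence $\kappa/b^2$ increases from $1/2$ at $b=0$ to $8/\pi-2<0.55$ at $b=1$. Moreover,

$$
\kappa=2\langle R-\zeta\rangle=2\Big\langle\frac{b^2\sin^2\varphi}{R+\zeta}\Big\rangle\le\Big\langle\frac{b^2\sin^2\varphi}{\zeta}\Big\rangle=1-\beta .
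$$

Therefore

$$
b^2/2\le\kappa\le\min(0.55\,b^2,\ 1-\beta).
\tag{A2}
$$

### 2. An auxiliary function

Define $T(\varphi)$ by $T(0)=0$ and

$$
T'=R-\zeta-\kappa\sin^2\varphi=\omega\sin^2\varphi,\qquad \omega=\frac{b^2}{R+\zeta}-\kappa .
$$

Since $T'$ is even and has zero mean, $T$ is odd and periodic, and $T(\pi)=0$. We claim that $\theta=T/\sin\varphi$ obeys

$$
\max(0,\,T'/3)\le\theta\le b(R-\zeta)/2\qquad(0<\varphi<\pi).
\tag{A3}
$$

The function $\omega$ decreases on $(0,\pi)$. Thus $T$ first rises and then falls to zero, which gives $T\ge0$. Where $\omega\ge0$ one also has $T\ge\omega\int_0^\varphi\sin^2t\,dt\ge\tfrac13\omega\sin^3\varphi$. This proves the lower bound.

For the upper bound let $Y=b\sin\varphi\,(R-\zeta)-2T$, which vanishes at $0$ and $\pi$. Using $R'=b\sin\varphi/R$ and Eq. (A1), one finds

$$
Y'=b^2\sin^2\varphi\Big[\frac{2\kappa}{b^2}-1-\Big(1-\frac1R\Big)\frac{\zeta}{R+\zeta}\Big].
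$$

The bracket is nonnegative for $R\le1$, by Eq. (A2). For $R\ge1$ it decreases with $R$, because $R/\zeta=2R/(R^2+\beta^2)$ does. Since $R$ increases with $\varphi$, the function $Y$ first rises and then falls. Hence $Y\ge0$, which completes the proof of Eq. (A3).

### 3. The calibration

Parametrize the unit disk by $w=b+\tau(e^{i\varphi}-b)$ with $0\le\tau\le1$, so that $|w-b|=\tau R$. Put $\epsilon=1-\tau$ and

$$
F_b=\tau^2(1-\beta\epsilon)\,T(\varphi)-bS_y-\frac\kappa2S_xS_y .
\tag{A4}
$$

In polar coordinates $(r,\psi)$ centered at $w=b$, the terms $\tau^2T$ and $\tau^3T$ are $r^2$ and $r^3$ times smooth functions of $\psi$. For $b=1$ only the first occurs. In that case $\varphi=2\psi-\pi$, and $T/R^2$ is smooth on $[0,2\pi]$ because $T$ and $T'$ vanish at both ends. In all cases $F_b$ has bounded second derivatives in $w$, and hence a Lipschitz gradient on the sphere.

Equation (12) states that the one-form $\alpha=c\,(S_xdS_y-S_ydS_x)+dF_b$ has norm at most $\tau R$ on the sphere. Substitution gives $\alpha=\tau\gamma\sin\varphi\,d\tau+\tau^2a\,d\varphi$, with

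$$
a=R-\beta\epsilon T',\qquad \gamma=-\kappa X+(2+\beta-3\beta\epsilon)\,\theta .
\tag{A5}
$$

Write $\alpha=\tau\,\mathbf a\cdot d\mathbf S$, where $\mathbf a=a\,(-\sin\varphi,\cos\varphi,0)+a_n(\cos\varphi,\sin\varphi,0)$. Matching the $d\tau$ components yields

$$
a_n=(\gamma-ba)\sin\varphi/\zeta,\qquad \mathbf a\cdot\mathbf S=a_n-\epsilon\gamma\sin\varphi .
$$

The squared norm on the sphere is $|\alpha|^2=\tau^2[\,|\mathbf a|^2-(\mathbf a\cdot\mathbf S)^2]$. Inserting $R=a+\beta\epsilon T'$, we obtain

$$
R^2-\frac{|\alpha|^2}{\tau^2}=\frac{2\epsilon\sin^2\varphi}{\zeta}\,\Pi(\gamma)+\epsilon^2\big(\gamma^2\sin^2\varphi+\beta^2T'^2\big),
\qquad \Pi(\gamma)=a(\beta\zeta\omega+b\gamma)-\gamma^2 .
\tag{A6}
$$

It remains to show that $\Pi(\gamma)\ge0$. By symmetry we may take $0<\varphi<\pi$.

### 4. Positivity of $\Pi$

We first note that $a=(1-\beta\epsilon)R+\beta\epsilon(\zeta+\kappa\sin^2\varphi)\ge\zeta$. We also have $\gamma\ge\gamma_0\equiv-\kappa X$, since $\theta\ge0$.

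*Case $\gamma\le ba/2$.* At fixed $a$ the quadratic $\Pi$ increases on this range, so $\Pi(\gamma)\ge\Pi(\gamma_0)$. By Eq. (A1),

$$
\beta\zeta\omega+b\gamma_0=\beta\Big[\frac{b^2\zeta}{R+\zeta}-\kappa\beta\Big]+\kappa(1-\beta)\zeta .
$$

From $\beta R\le\zeta$ and Eq. (A2) we get $b^2\zeta/(R+\zeta)\ge\beta(1-\beta)\ge\kappa\beta$. The right-hand side is therefore at least $\kappa^2\zeta$, and

$$
\Pi(\gamma_0)\ge\kappa^2(\zeta^2-X^2)\ge0 .
$$

*Case $\gamma>ba/2$.* Using first the lower and then the upper bound in Eq. (A3),

$$
ba-\gamma\ge bR+\kappa X-(2+\beta)\theta\ge b\Big[\Big(1+\frac\beta2\Big)\zeta-\frac{\beta R}{2}-0.55\,b|X|\Big].
$$

By Eq. (A1) and the Cauchy-Schwarz inequality, $\beta R/2+0.55\,b|X|\le\zeta\sqrt{0.25+0.3025}\le3\zeta/4$. Hence

$$
ba-\gamma\ge b\zeta\big(\tfrac14+\tfrac\beta2\big)\ge\tfrac34b\beta\zeta .
$$

Finally, $R+\zeta\le4$ gives $\omega\ge-0.3\,b^2$, and so

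$$
\Pi(\gamma)=\gamma(ba-\gamma)+a\beta\zeta\omega\ge ab^2\beta\zeta\big(\tfrac38-\tfrac3{10}\big)\ge0 .
$$

This proves Eq. (12).

## Appendix B: Proof of the reduction

### 1. Preliminaries

The quantities $s$, $G$, $\Delta/\lambda$, $A/\lambda^2$, and $h/\lambda^2$ are bounded. It therefore suffices to prove Eq. (8) along sequences on which they converge.

We take $F$ and $\mathbf S_0$ from Sec. III for the limiting parameters, rescaled by $\lambda$, and put $\hat F=f_sF/4$. Below, $\nabla$ is the gradient on the sphere and $\partial_\phi=(\mathbf e_z\times\mathbf S)\cdot\nabla$. We use three estimates:

- $\hat F$, $\nabla\hat F$, and the Lipschitz constant of $\nabla\hat F$ are $O(\lambda)$.
- $\mathbf S_0'=O(\lambda)$ and $\mathbf S_0''=O(\lambda^2)$.
- $\nu$ is bounded above and below by positive constants, and $d\,(\nu-1)=O(sd)=O(\lambda^2)$.

By the last estimate, we may replace $\nu$ by $1$ in any term of order $d\lambda$, with error $O(\lambda^3)$.

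An overline denotes the average over $x$ at fixed $\mathbf S$. One has $\overline{W^2}=d^2|w|^2/2$ and $\overline{|\nabla W|^2}=d^2(1-|w|^2/2)$. Define

$$
U_{\rm eff}=G_2\nu_2S_z^2-d\nu_1S_x-\overline{W^2}/\eta-\overline{|\nabla W|^2},\qquad e_2=G_2\nu_2-d^2+\frac{f_s}{4}e_* .
$$

Then $\tfrac14f_s|D\mathbf S|^2+U_{\rm eff}=e_2+\tfrac14f_s(\mathcal L-e_*)$. The inequality $\mathcal L\ge e_*+dF/dx$ holds for every tangent vector $\mathbf S'$. Minimizing over that vector, and using the continuity of $e_*$ in the parameters, gives

$$
U_{\rm eff}-\Delta\,\partial_\phi\hat F-|\nabla\hat F|^2/f_s\ge e_2-o(\lambda^2).
\tag{B1}
$$

### 2. Lower bound

Let $\mathcal F(x,f,\mathbf S)$ be Lipschitz, $2\pi$ periodic in $x$, and zero for $|f-1|\ge1/2$. Its total $x$ derivative averages to zero over the box. Minimizing over $f'$ and $D\mathbf S$ gives

$$
\mathcal E-\frac{d\mathcal F}{dx}\ge\mathcal H\equiv U-\partial_x\mathcal F-\Delta\,\partial_\phi\mathcal F-\frac{(\partial_f\mathcal F)^2}{4\nu}-\frac{|\nabla\mathcal F|^2}{\nu f^2},
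$$

where $U=G\nu^2(f^2-1)^2+\nu f^2W+G_2\nu^2f^4S_z^2$.

We construct $\mathcal F$ following the perturbed test function method [19]. Let $u=f-1$, and let $P$ be the primitive of $W$ in $x$ with $\overline P=0$, so that $\overline{P^2}=\overline{W^2}$. Define

$$
Z=(\nu-1)W+G_2\nu^2S_z^2-\frac{4GW^2+P^2}{\eta^2}-\Delta\,\partial_\phi(P+\hat F)-|\nabla P|^2-2\nabla P\cdot\nabla\hat F-\frac{|\nabla\hat F|^2}{\nu}.
$$

Its average $\overline Z$ is the left-hand side of Eq. (B1). Let $P_2=\int_0^x(Z-\overline Z)\,dx$ and

$$
\mathcal F=\Theta(u)\big[(1+2u/\eta)P+\hat F+P_2\big],
$$

where $\Theta$ is a smooth cutoff equal to $1$ for $|u|\le1/4$ and to $0$ for $|u|\ge1/2$. The function $P_2$ and its Lipschitz constant in $\mathbf S$ are $O(\lambda^2)$. Along any curve it therefore contributes a vector of size $O(\lambda^2)$ to $\nabla\mathcal F$.

There are three ranges of $u$. Here $C$ and $C'$ denote positive constants.

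*(i) $|u|\ge1/4$.* The first term of $U$ is at least $C'(1+f^4)$, and all other terms of $\mathcal H$ are $O(\lambda)(1+f^4)$. Hence $\mathcal H\ge e_2$ for small $\lambda$.

*(ii) $K\lambda\le|u|\le1/4$.* The term $W$ cancels between $U$ and $\partial_x\mathcal F$, leaving $\mathcal H\ge C'u^2-C\lambda|u|-C\lambda^2$. This exceeds $e_2$ if the constant $K$ is large enough.

*(iii) $|u|\le K\lambda$.* Expanding, we find

$$
U-\partial_x\mathcal F=4G\Big(\nu^2u^2+\frac{2uW}{\eta}\Big)+(\nu-1)W+G_2\nu^2S_z^2-\partial_xP_2+O(\lambda^3).
$$

The first term is at least $-4GW^2/(\eta\nu)^2$. In addition, $\partial_f\mathcal F=2P/\eta$ and $\nabla\mathcal F=\nabla P+\nabla\hat F+O(\lambda^2)$. Therefore

$$
\mathcal H\ge Z-\partial_xP_2-O(\lambda^3)=\overline Z-O(\lambda^3).
$$

Together with Eq. (B1), the three cases give $\langle\mathcal E\rangle\ge e_2-o(\lambda^2)$ for every three-dimensional wave function, including those with vortices or empty regions.

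### 3. Upper bound

Let $\xi(x)$ be the zero-mean periodic primitive of $f_s/\nu-1$, so that $\xi=O(s)$. Take

$$
f\propto1-W/\eta,\qquad \mathbf S\propto\mathbf S_0-2\nabla W+\xi\,D\mathbf S_0 ,
$$

with $W$ and $\nabla W$ evaluated at $\mathbf S_0(x)$. The factors enforcing $\langle\nu f^2\rangle=1$ and $|\mathbf S|=1$ are $1+O(\lambda^2)$. We choose the phase of $\Phi$ so that $I=0$. Making $\Phi$ periodic by modifying it on an interval of unit length costs $O(1/L)$.

For this state $D\mathbf S=(f_s/\nu)D\mathbf S_0-2\partial_x\nabla W+O(\lambda^2)$, where $\partial_x$ acts at fixed $\mathbf S_0$. Up to $O(\lambda^3)$, Eq. (6) becomes

$$
\begin{aligned}
\mathcal E={}&W+(\nu-1)W+G_2\nu^2S_{0z}^2+\frac{(\partial_xW)^2+4GW^2}{\eta^2}-\frac{2W^2}{\eta}\\
&+\frac{f_s^2}{4\nu}|D\mathbf S_0|^2-f_sD\mathbf S_0\cdot\partial_x\nabla W+|\partial_x\nabla W|^2-2|\nabla W|^2 .
\end{aligned}
$$

Two integrations by parts show that the first term has mean $O(\lambda^3)$ as $L\to\infty$. The other terms are $O(\lambda^2)$. One integration by parts replaces each of them by its average over the explicit $x$ dependence, with error $O(\lambda^3)$. Thus

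$$
\langle\mathcal E\rangle=\big\langle\tfrac14f_s|D\mathbf S_0|^2+U_{\rm eff}\big\rangle+O(\lambda^3)=e_2+o(\lambda^2).
$$

This matches the lower bound and proves Eq. (8).

## Appendix C: Resonant lattice above the critical strength

We return to the setting and units of Sec. II B, with $\delta=s-s_{\rm cr}>0$ small.

Consider spinors with quasimomentum $q/2$, and let $v(x)$ be an even, square-integrable potential of period $2\pi/q$ and zero mean. The operator $h_0+v$ commutes with $\sigma_x\mathcal P$, where $\mathcal P$ is parity. At $v=0$ its lowest level is spanned by

$$
\psi_\pm\propto e^{ik_1x}\chi_+\pm e^{-ik_1x}\chi_- .
$$

These states have opposite symmetry and densities $\bar n[1\pm(\Omega/4E_r)\cos qx]$. Each is the nondegenerate ground state of its symmetry sector, so it depends analytically on $v$. In particular, the density of $\psi_+$ is $n_+[v]=n_+[0]-\hat\chi v+O(v^2)$, with a bounded response operator $\hat\chi\ge0$.

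The self-consistency condition $v=V+2g_1n_+[v]-{\rm const}$ is solved by $v=0$ at $\delta=0$. The implicit function theorem continues this solution to

$$
v=-\tfrac12\delta E_{\rm latt}(1+2g_1\hat\chi)^{-1}\cos qx+O(\delta^2).
$$

The inverse operator is positive definite, so $\langle v\cos qx\rangle\le-C\delta$. By first-order perturbation theory, the level of $\psi_-$ lies above the level $\varepsilon_+$ of $\psi_+$ by $\Gamma\ge C'\delta$.

We next show that $\varepsilon_+$ is the bottom of the whole spectrum. Shifting the quasimomentum by $k$ adds $k(p_x-k_0\sigma_z)/m+k^2/2m$ to the Hamiltonian. The velocity operator is odd under $\sigma_x\mathcal P$, and its matrix elements within the doublet vanish at $\delta=0$. All other states remain a finite distance above $\varepsilon_+$. Eliminating them at energy $\varepsilon_+$ leaves the matrix

$$
\begin{pmatrix}0&kt\\kt^*&\Gamma\end{pmatrix}+\frac{k^2}{2m^*}\,[\mathbb 1+o(1)],\qquad t=O(\delta).
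$$

Here $m^*=mk_0^2/k_1^2$ is the effective mass at the two minima, and $o(1)$ refers to $k,\delta\to0$. Since $|t|^2/\Gamma=O(\delta)$, this matrix is positive definite for small $k\ne0$. For the remaining $k$, the gap present at $\delta=0$ persists. Transverse motion only adds energy. Hence $\psi_+$ is the unique ground state of $h_0+v$.

Finally, for every $\Psi$ with the same number of atoms,

$$
E[\Psi]-E[\psi_+]=\int d\mathbf r\,\Psi^\dagger(h_0+v-\varepsilon_+)\Psi+g_1\int d\mathbf r\,(n-n_+[v])^2\ge0 .
$$

Thus $\psi_+$ is the unique Gross-Pitaevskii ground state, up to a phase. It is unpolarized because it is an eigenstate of $\sigma_x\mathcal P$, which anticommutes with $\sigma_z$.
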